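\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Pillow links and the virtual fibering of two-bridge links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Walsh's theorem that the complements of two-bridge knots and non-trivial two-bridge links are virtually fibered. We lift the bridge diagram to a cover of the bridge sphere, where it becomes a square grid, and recognize the grid as a diagram of a closed braid together with its axis.
\end{abstract}

\section{Introduction}

Call a three-manifold \emph{fibered} if it is a surface bundle over the circle, and \emph{virtually fibered} if it has a fibered cover of finite degree. Thurston asked whether hyperbolic three-manifolds of finite volume are always virtually fibered \cite{Thurston}. The answer is yes, by deep work of Agol and Wise \cite{Agol08,Agol13,Wise}. Before that work, Leininger had found non-fibered knot complements that are virtually fibered \cite{Leininger}, and Walsh had settled the question for all two-bridge links \cite{Walsh}. Our purpose is to give a simpler proof of her main theorem, in the following form.

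\medskip\noindent
{\bf Theorem \ref{main}.} {\it Let $K$ be a two-bridge knot, or a two-bridge link other than the two-component unlink. Then $S^3-K$ is virtually fibered. More precisely, if $K=K_{p/q}$ with $q\geq1$, then $S^3-K$ has a cover of degree $q$ that fibers with fiber a $(q-1)$-punctured disk.}
\medskip

Walsh lifts $K$ to its double branched cover, a lens space, and then to the round three-sphere. She identifies the result as a link of great circles, and proves that such links have fibered complements. The identification is the hard step. She does it by following arcs through a fundamental domain, treating odd and even $q$ separately, and notes that the orbifold theorem could be used instead. The shortest account we know, in Sakuma's survey \cite[\S13.2]{Sakuma}, follows the same route and takes as known that the group of the branched covering acts by isometries.

The proof below uses no double branched cover, no lens space and no geometric structure, and it has no cases. The cover is constructed and identified on the bridge sphere alone. We take the two curves of the bridge diagram as coordinate directions, and the only calculation is that multiplication by $p$ permutes the residues modulo $q$. The three-dimensional input consists of two elementary facts, both explained below: a bridge diagram determines the link exterior, and the complement of a closed braid in a solid torus is fibered.

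The cover itself is classical. It is the irregular dihedral cover studied by Burde \cite{Burde}, and Walsh's cover is a double cover of it. Lifting a bridge presentation is also an established way to find a covering link; see \cite{Burde,HLM,NJ}. The lattice description of two-bridge links is standard \cite{HT}, and the use of one marked point in each row and column recalls grid diagrams \cite{Cromwell}. As in Walsh's proof, the fibers are punctured disks spanning one unknotted component. What we add is the observation that the lifted bridge sphere can be taken to be \emph{the union of two fibers}, so that the fibration can be read off the lifted diagram.

Section \ref{pillow} describes a family of links with fibered complements, and Section \ref{twobridge} shows that their complements cover those of the two-bridge links. Walsh's separate theorem on spherical Montesinos links is not reproved here; see Section \ref{questions}.

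\section{Pillow links}\label{pillow}

Let $Q=[0,1]^2$, with coordinates $(x,y)$. We regard $S^3$ as $Q\times(\R/2\Z)$ with the circle over each point of $\partial Q$ collapsed to a point. This is the usual open book, with square pages. Its binding $\partial Q$ will be called the \emph{seam}. The pages $Q\times\{0\}$ and $Q\times\{1\}$ are the \emph{front} and \emph{back} faces of a sphere $\Sigma$. This sphere bounds two balls $B_0$ and $B_1$, the images of $Q\times[0,1]$ and $Q\times[1,2]$.

\begin{definition}
Let $q\geq1$. A \emph{marking of size $q$} is a set $Z\subset\Sigma$ consisting of the four corners and $q-1$ interior points of each face, such that on each face, each of the lines $x=j/q$ and $y=j/q$ with $0<j<q$ contains exactly one point of $Z$.

For $0<j<q$, join the two marked points with $x=j/q$ by a straight segment in $Q\times[0,1]$, and the two with $y=j/q$ by a straight segment in $Q\times[1,2]$. The union of these segments and the seam is the \emph{pillow link} of $Z$.
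\end{definition}

Segments in the same ball lie in distinct parallel planes, and each interior marked point is an end of one segment in each ball. So this is indeed a link.

\begin{theorem}\label{fibered}
The complement of a pillow link of size $q$ is fibered, with fiber a $(q-1)$-punctured disk.
\end{theorem}

\begin{proof}
The complement of the seam is $\operatorname{int}Q\times(\R/2\Z)$. The last coordinate is strictly monotone along every segment, so the segments form a closed braid on $q-1$ strands. The motion of $q-1$ points described by this braid extends to an isotopy of the disk. This exhibits the complement of the braid as a mapping torus of the punctured disk.
\end{proof}

We will recognize pillow links by their bridge diagrams. Suppose that a sphere $S\subset S^3$ meets a link $L$ transversely in a set $Z$. Suppose also that each side of $S$ contains a family of disjoint disks, missing $L$, which cut that side into balls each meeting $L$ in one unknotted arc. Let $\alpha,\beta\subset S-Z$ be the boundaries of the two families. We call $(S,Z,\alpha,\beta)$ a \emph{bridge diagram} of $L$.

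The diagram determines the exterior $E(L)$, the compact manifold whose interior is homeomorphic to $S^3-L$. Writing $P$ for $S$ minus small open disks about the points of $Z$, we have
\begin{equation}\label{handles}
E(L)\;\cong\;P\times[0,1]\;\cup\;\bigl(\text{2-handles along }\alpha\times\{0\}\text{ and }\beta\times\{1\}\bigr).
\end{equation}
Indeed, the right side is a regular neighborhood in $E(L)$ of $P$ and the disks. Each remaining piece is the exterior of an unknotted arc in a ball. Such a piece is a product $A\times[0,1]$ attached along the annulus $A\times\{0\}$, so it only adds a collar.

For $1\leq j\leq q$, let $\alpha_j$ and $\beta_j$ be the circles in $\Sigma$ given by
\[
\alpha_j:\ x=\frac{2j-1}{2q},\qquad\qquad \beta_j:\ y=\frac{2j-1}{2q}.
\]
Each runs once across the front and once across the back, as in Figure \ref{grid}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.75]
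\foreach \s in {0,7}{
 \begin{scope}[shift={(\s,0)}]
  \draw[thick] (0,0) rectangle (5,5);
  \foreach \t in {0.5,1.5,2.5,3.5,4.5}{
   \draw[gray] (\t,0)--(\t,5);
   \draw[gray,dashed] (0,\t)--(5,\t);}
  \foreach \a/\b in {0/0,0/5,5/0,5/5}{\fill (\a,\b) circle (3.5pt);}
 \end{scope}}
\foreach \a/\b in {1/2,2/4,3/1,4/3,8/3,9/1,10/4,11/2}{\fill (\a,\b) circle (3.5pt);}
\node at (2.5,-0.6) {front};
\node at (9.5,-0.6) {back};
\end{tikzpicture}
\caption{A marking of size $5$, with the $\alpha_j$ (vertical) and the $\beta_j$ (dashed). This one arises from the figure-eight knot $K_{2/5}$.}\label{grid}
\end{figure}

\begin{lemma}\label{diagram}
For any marking $Z$ of size $q$, the quadruple $(\Sigma,Z,\bigcup\alpha_j,\bigcup\beta_j)$ is a bridge diagram of the pillow link of $Z$.
\end{lemma}

\begin{proof}
Keeping the corners fixed, push the sides $x=0$ and $x=1$ of the seam slightly into $B_0$, and the sides $y=0$ and $y=1$ slightly into $B_1$. The link now crosses $\Sigma$ exactly at $Z$.

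The $q$ disks $x=(2j-1)/2q$ in $B_0$ miss the link, are bounded by the $\alpha_j$, and cut $B_0$ into $q+1$ balls. Each of the two end balls meets the link in one pushed side, which is parallel to the boundary. Each other ball meets it in one segment. That segment lies on a properly embedded disk $x=j/q$, so it too is parallel to the boundary. The same argument applies to $B_1$ and the $\beta_j$, with $y$ in place of $x$.
\end{proof}

\section{Two-bridge knot and link complements}\label{twobridge}

Let $\Lambda$ be the integer lattice in $\R^2$, and let $G$ be the group of maps $w\mapsto\pm w+2\lambda$ with $\lambda\in\Lambda$. The quotient $S=\R^2/G$ is a sphere, and $\Lambda$ projects to a set $Z_0$ of four points. A line of rational slope that misses $\Lambda$ projects to a simple closed curve separating these points into two pairs.

\begin{definition}
For coprime integers $p$ and $q$ with $q\geq0$, let $K_{p/q}$ be the link with bridge diagram $(S,Z_0,\alpha,\beta)$, where $\alpha$ has slope $\infty$ and $\beta$ has slope $p/q$.
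\end{definition}

Thus $K_{p/q}$ is the union of the rational tangles of slopes $\infty$ and $p/q$. Every two-bridge knot or link is of this form \cite{Schubert}, and $q=0$ gives the two-component unlink.

\begin{theorem}\label{main}
Let $K$ be a two-bridge knot, or a two-bridge link other than the two-component unlink. Then $S^3-K$ is virtually fibered. More precisely, if $K=K_{p/q}$ with $q\geq1$, then $S^3-K$ has a cover of degree $q$ that fibers with fiber a $(q-1)$-punctured disk.
\end{theorem}

By Theorem \ref{fibered}, it is enough to prove the next lemma and pass to interiors.

\begin{lemma}\label{cover}
For $q\geq1$, the exterior of $K_{p/q}$ is covered with degree $q$ by the exterior of a pillow link of size $q$.
\end{lemma}

\begin{proof}
Since $q\neq0$, the vectors $(q,p)$ and $(0,-1)$ form a basis of $\R^2$. From now on $(x,y)$ denotes coordinates in this basis. Then
\[
\Lambda=\bigl\{(j/q,\;k/q)\;:\;j,k\in\Z,\ \ k\equiv pj \pmod q\bigr\},
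\]
and we may take $\alpha$ and $\beta$ to be the images of the lines $x=1/2q$ and $y=1/2q$.

The points with $x,y\in\Z$ form a sublattice $\Lambda'$ of index $q$ in $\Lambda$. The maps $w\mapsto\pm w+2\lambda$ with $\lambda\in\Lambda'$ therefore form a subgroup $G'$ of index $q$ in $G$. The rectangle $[0,1]\times[-1,1]$ is a fundamental domain for $G'$. Its top is glued to its bottom, and each vertical side is folded at its midpoint. Hence $\R^2/G'$ is the sphere $\Sigma$, with the point $(x,y)\in Q$ represented by $(x,y)$ on the front and by $(x,-y)$ on the back. Let $Z\subset\Sigma$ be the image of $\Lambda$. As $G$ acts freely and properly discontinuously on $\R^2-\Lambda$, the natural map
\[
\pi:\Sigma-Z\longrightarrow S-Z_0
\]
is a covering of degree $q$. We now lift the diagram.

\emph{The points.} The set $Z$ consists of the points $(j/q,k/q)\in Q$ with $k\equiv pj$ on the front and $k\equiv-pj$ on the back. Multiplication by $\pm p$ fixes $0$ and permutes the nonzero residues modulo $q$. So $Z$ meets the seam in just the corners, and is a marking of size $q$.

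\emph{The curves.} The $x$-coordinates of points of $\Lambda$ are the multiples of $1/q$. The $G$-orbit of the line $x=1/2q$ therefore consists of the lines $x=(4j\pm1)/2q$ with $j\in\Z$, and these are the lines on which $x$ is an odd multiple of $1/2q$. Thus $\pi^{-1}(\alpha)=\alpha_1\cup\dots\cup\alpha_q$. Since $p$ is prime to $q$, the $y$-coordinates of points of $\Lambda$ are also the multiples of $1/q$, and in the same way $\pi^{-1}(\beta)=\beta_1\cup\dots\cup\beta_q$.

Each of $\alpha$ and $\beta$ has $q$ circles above it in a cover of degree $q$, so each of these circles maps homeomorphically. Describe $E(K_{p/q})$ by (\ref{handles}). The covering $\pi^{-1}(P)\times[0,1]\to P\times[0,1]$ then extends over the two 2-handles: attach a copy of the first along each $\alpha_j\times\{0\}$, and a copy of the second along each $\beta_j\times\{1\}$. By Lemma \ref{diagram} and (\ref{handles}), the resulting covering space is the exterior of the pillow link of $Z$.
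\end{proof}

\noindent{\bf Remark.} The proof also gives the monodromy. Puncture $Q$ at the points $(j/q,k/q)$ with $0<j,k<q$ and $k\equiv pj\pmod q$. Slide all the punctures vertically to their mirror images in the line $y=1/2$, and then horizontally to their mirror images in the line $x=1/2$. This motion is the braid of Theorem \ref{fibered}.

\section{Further questions}\label{questions}

Walsh also proves virtual fibering for Montesinos links whose double branched cover is spherical, using the orbifold theorem \cite{Walsh}. Agol, Boyer and Zhang treat further Montesinos links \cite{ABZ}. Our argument does not apply to these directly, because it relies on describing a bridge sphere with four marked points as a quotient of the plane.

\begin{question}
Does every spherical Montesinos link have a bridge diagram that lifts, in a finite cover, to a diagram of a closed braid and its axis in which the bridge sphere is a union of two pages?
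\end{question}

\end{document}
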